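# A short proof of the limit theorem for spanning subtrees of random binary search trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panholzer and Prodinger proved that the size of the subtree spanned by $p$ random nodes of a random binary search tree is asymptotically normal, with rate $O(1/\sqrt{\log n})$. They also found its mean and variance, including the constant terms. We give a short proof of the full theorem. Instead of giving every node of the subtree weight $v$, we give the chosen nodes and the branch points weight $2v-1$. The expected weight is then exactly a finite sum of binomial coefficients. The change is easy to undo, because it affects exactly $2p-1$ nodes, except with probability $O(\log n/n)$.

## 1. The theorem and its history

Build a binary search tree from a uniformly random permutation of $\{1,\dots,n\}$. Independently, *mark* a uniformly random set of $p$ nodes. Define:

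- $Y=Y_{n,p}$, the number of nodes of the *spanning tree*, which is the smallest connected subgraph containing the marked nodes;
- $X=X_{n,p}$, the number of nodes of the *ancestor tree*, which is the union of the paths from the root to the marked nodes.

Thus $Y\le X$. The variable $X$ is also the number of passes of Multiple Quickselect.

Write $H_p=\sum_{k\le p}1/k$ and $H_p^{(2)}=\sum_{k\le p}1/k^2$. Let $\gamma$ be Euler's constant and $\Phi$ the standard normal distribution function. In all estimates $p$ is fixed and $n$ is large, and implied constants may depend on $p$. Put
$$\lambda=2p\log n .$$

**Theorem.** *Let $Z=Y$ with $p\ge2$, or $Z=X$ with $p\ge1$. Then*
$$\sup_{x\in\mathbb R}\left|\mathbb P\left\{\frac{Z-\lambda}{\sqrt\lambda}<x\right\}-\Phi(x)\right|=O\left(\frac1{\sqrt{\log n}}\right),\tag{1}$$
$$\mathbb EZ=\lambda-2p(H_p-\gamma)+a_Z+O\left(\frac{\log n}{n}\right),\tag{2}$$
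$$\operatorname{Var}Z=\lambda-2p(H_p-\gamma)-4p^2\left(\frac{\pi^2}{6}-H_p^{(2)}\right)+b_Z+O\left(\frac{\log^2n}{n}\right),\tag{3}$$
*where*
$$a_Y=3-2p-\frac{2p}{p-1},\qquad b_Y=\frac{2(2p^3-5p^2+7p-2)}{(p-1)^2},$$
$$a_X=1-2p,\qquad b_X=4p-2 .$$

The case $Z=Y$ is the main theorem of Panholzer and Prodinger [7, Theorem 5], and the case $Z=X$ is their Theorem 4. Those theorems have the weaker error $O(n^{-1+\varepsilon})$ in (2) and (3). For $Y$, they obtain the errors above separately, by long calculations of exact moments [7, Lemmas 1 and 2].

### Previous proofs

The proof in [7] solves a Riccati equation for a trivariate generating function. The solution involves $(1-z)^{\Omega}$, where $\Omega=\sqrt{1-4(1+u)v(1-v)}$. It is differentiated $p$ times in $u$ and expanded at $z=1$, uniformly in $v$. A second such expansion, under an integral, is needed for $Y$. Singularity analysis and Hwang's quasi-power theorem [3] finish the proof. The generating function approach was extended to generalized $M$-ary search trees by Panholzer [6], and to increasing trees of bounded degree by Panholzer and Prodinger [8].

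Other methods give parts of the theorem.

- For $p=2$, Mahmoud and Neininger [5] found the exact mean and variance. They proved normality by the contraction method, with a rate in the Zolotarev metric. Devroye and Neininger [1] also treat distances between two nodes probabilistically.
- For general $p$, the bare central limit theorem follows from results of Drewitz, Heydenreich and Mailler on split trees [2, Lemmas 2.1 and 2.2]. They show that the depths of the marked nodes are jointly asymptotically normal and that the depths of their common ancestors are tight. These statements give neither the rate (1) nor the expansions (2) and (3).

### What is new

The contribution is the proof. Its key step is the reweighting identity in Lemma 1, which I have not found in the literature. The identity is verified by differentiating one formal power series, and it gives exact coefficients for all $n$ and $p$. It replaces the Riccati solution, both $p$-fold differentiations, both uniform singular expansions, and singularity analysis. The sharper errors in (2) and (3), and an expansion of every cumulant, come from the same argument without a separate moment calculation.

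The remaining ingredients are standard. We decompose at the root, as in [7]. The coefficient $\binom{n+2v-1}{n}$ is familiar from Lynch's formula for the depth of an external node [4]. The final Fourier estimate is the usual argument behind [3], which we write out.

Besides the inequalities of Hölder and Cauchy and the Schwarz lemma, we quote two classical facts.

**Stirling's formula.** Uniformly for bounded complex $x$ with $\operatorname{Re}x\ge0$,
$$\binom{n+x}{n}=\frac{n^x}{\Gamma(1+x)}\bigl(1+O(1/n)\bigr).\tag{S}$$

**Esseen's smoothing inequality** [9, Chapter V]. There is an absolute constant $c$ such that, for every distribution function $F$ with characteristic function $\varphi$ and every $T>0$,
$$\sup_x|F(x)-\Phi(x)|\le c\int_{-T}^{T}\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac cT.\tag{E}$$

## 2. An exact formula

Call a node *special* if it is marked, or if both its left and right subtrees contain marked nodes. Let $K$ be the number of special nodes. They all lie in the spanning tree. For $v\in\mathbb C$ put
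$$w=2v-1,\qquad c_j=(-1)^{p-j}\binom pj .$$

**Lemma 1.** *For $n\ge p\ge1$,*
$$\binom np\,\mathbb E\bigl[v^{X-K}w^K\bigr]=\sum_{j=0}^pc_j\binom{n+jw}{n}.\tag{4}$$
*If $jw\ne1$ for $2\le j\le p$, then also*
$$\binom np\,\mathbb E\bigl[v^{Y-K}w^K\bigr]=\sum_{\substack{0\le j\le p\\ j\ne1}}c_j\,\frac{(j-1)w}{jw-1}\left[\binom{n+jw}{n}-(n+1)\right].\tag{5}$$

*Proof.* Let $A_p(z)$ and $B_p(z)$ be the formal power series whose coefficients of $z^n$ are the left sides of (4) and (5), and are zero for $n<p$. Put $A_0=1/(1-z)$.

Give weight $w$ to special nodes and weight $v$ to the other nodes of the ancestor tree. The coefficient of $z^n$ in $A_p$ is the expected sum, over all sets of $p$ marks, of the product of these weights. The same holds for $B_p$, with the product taken over the spanning tree.

The rank of the root is uniform on $\{1,\dots,n\}$. Given that rank, its two subtrees are independent random binary search trees. There are two cases.

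- *The root is special.* It has weight $w$, and the spanning tree equals the ancestor tree. Either the root is marked and its subtrees share $p-1$ marks, or it is unmarked and they share $p$ marks, each having at least one.
- *The root is not special.* All $p$ marks lie in one of its two subtrees. The root has weight $v$ in the ancestor tree and is absent from the spanning tree.

Hence, for $p\ge1$,
$$A_p'=R_p+\frac{2v}{1-z}A_p,\qquad B_p'=R_p+\frac{2}{1-z}B_p,\tag{6}$$
where the first case contributes
$$R_p=w\sum_{i=0}^{p-1}A_iA_{p-1-i}+w\sum_{i=1}^{p-1}A_iA_{p-i}.$$
Together with $A_p(0)=B_p(0)=0$, these equations determine all coefficients recursively. It therefore suffices to exhibit a solution.

We claim that
$$A_p=\frac{L^p}{1-z},\qquad\text{where } L=(1-z)^{-w}-1 .$$
This gives the correct $A_0$ and the correct initial values. Since $(1-z)L'=w(L+1)$, the first equation in (6), multiplied by $(1-z)^2$, reads
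$$L^p+pwL^{p-1}(L+1)=pwL^{p-1}+(p-1)wL^p+2vL^p .$$
This holds because $1+w=2v$, which is the reason for our choice of $w$.

Now let
$$f_x=(1-z)^{-1-x}=\sum_{n\ge0}\binom{n+x}{n}z^n .$$
The binomial theorem gives $A_p=\sum_jc_jf_{jw}$, which is (4).

Next, eliminate $R_p$ from (6) and use $(1-z)f_x'=(1+x)f_x$:
$$(1-z)B_p'-2B_p=(1-z)A_p'-(1+w)A_p=\sum_{j\ne1}c_j(j-1)w\,f_{jw}.$$
The operator $B\mapsto(1-z)B'-2B$ multiplies $f_x$ by $x-1$. The solution with $B_p(0)=0$ is therefore
$$B_p=\sum_{j\ne1}c_j\frac{(j-1)w}{jw-1}\,(f_{jw}-f_1),$$
which is (5). ∎

## 3. Undoing the change of weight

Put $C=8p+2$ and $\delta=1/(2C)$. For complex $s$ with $|s|\le\delta$, take $v=e^s$ and $w=2e^s-1$. Then
$$|w-1|\le4|s|\le1/5 .$$
So the following functions are analytic on a neighbourhood of this disc, with each logarithm chosen to vanish at $s=0$:
$$h_X(s)=(2p-1)(s-\log w)-\log\frac{\Gamma(1+pw)}{p!},$$
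$$h_Y(s)=h_X(s)+\log\frac{(p-1)w}{pw-1}\qquad(p\ge2).$$

**Lemma 2.** *Let $Z$ be as in the Theorem. For large $n$ and $|s|\le\delta$,*
$$\mathbb Ee^{sZ}=\exp\bigl(\lambda(e^s-1)+h_Z(s)+r_n(s)\bigr),\tag{7}$$
*where $r_n$ is analytic, $r_n(0)=0$, and $r_n(s)=O(n^{C|s|-1})$ uniformly in $s$.*

*Proof.* **The main term.** Apply (S) to (4) or (5), and divide by $\binom np=\frac{n^p}{p!}(1+O(1/n))$. The binomial coefficients with $j<p$ contribute $O(n^{4p|s|-1})$. So do the terms $n+1$ in (5), since $p\ge2$ in that case. The coefficient with $j=p$ gives the main term. Since $n^{p(w-1)}=e^{\lambda(e^s-1)}$, we obtain
$$(v/w)^{2p-1}\,\mathbb E\bigl[v^{Z-K}w^K\bigr]=e^{\lambda(e^s-1)+h_Z(s)}+O(n^{4p|s|-1}).\tag{8}$$

**$K$ is almost constant.** Every leaf of the ancestor tree is marked, and a binary tree with $\ell$ leaves has $\ell-1$ nodes with two children. Thus $p\le K\le2p-1$. Let $N$ be the event that some marked node is a proper ancestor of another. Outside $N$, all $p$ marked nodes are leaves of the ancestor tree, so $K=2p-1$.

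Key $i$ is an ancestor of key $j$ exactly when $i$ is inserted first among the $|i-j|+1$ keys from $i$ to $j$. The union bound gives
$$\mathbb P(N)\le\frac{p(p-1)}{n(n-1)}\sum_{i\ne j}\frac1{|i-j|+1}=O\left(\frac{\log n}{n}\right).$$

**The event $N$ contributes little.** Formula (4) at $v=e$, together with (S), gives the crude bound
$$\mathbb Ee^X\le\mathbb E\bigl[e^{X-K}(2e-1)^K\bigr]=O(n^{p(2e-2)})=O(n^{4p}).$$
The difference between $\mathbb Ee^{sZ}$ and the left side of (8) is
$$D=\mathbb E\Bigl[e^{sZ}\bigl(1-(v/w)^{2p-1-K}\bigr)\Bigr].$$
The second factor vanishes outside $N$ and is uniformly $O(|s|)$ on $N$. Also $|e^{sZ}|\le e^{|s|X}$. By Hölder's inequality,
$$\mathbb E\bigl[e^{|s|X}\mathbf 1_N\bigr]\le(\mathbb Ee^X)^{|s|}\,\mathbb P(N)^{1-|s|}=O\bigl(n^{(4p+1)|s|-1}\log n\bigr).$$
Since $|s|\log n\le n^{|s|}$, it follows that $D=O(n^{(4p+2)|s|-1})$.

The reciprocal of the main term in (8) is $O(n^{4p|s|})$. Therefore
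$$e^{-\lambda(e^s-1)-h_Z(s)}\,\mathbb Ee^{sZ}=1+O(n^{C|s|-1}).$$
The left side is analytic and equals $1$ at $s=0$. It tends to $1$ uniformly, because $C|s|\le1/2$. Take $r_n$ to be its principal logarithm. ∎

## 4. Proof of the Theorem

**Mean and variance.** On the circle $|s|=1/\log n$, Lemma 2 gives $r_n(s)=O(1/n)$. By Cauchy's inequality, $r_n^{(k)}(0)=O_k(\log^kn/n)$. So for each fixed $k\ge1$, the $k$th cumulant of $Z$ is
$$\lambda+h_Z^{(k)}(0)+O_k\left(\frac{\log^kn}{n}\right).\tag{9}$$

At $s=0$ we have $w=1$ and $w'=w''=2$. With $\psi=\Gamma'/\Gamma$, this gives
$$h_X'(0)=1-2p-2p\psi(p+1),$$
$$h_X''(0)=4p-2-2p\psi(p+1)-4p^2\psi'(p+1),$$
$$h_Y'(0)=h_X'(0)+2-\frac{2p}{p-1},\qquad h_Y''(0)=h_X''(0)+\frac{6p-2}{(p-1)^2}.$$
Here $\psi(p+1)=H_p-\gamma$ and $\psi'(p+1)=\pi^2/6-H_p^{(2)}$. Also $4p-2+(6p-2)/(p-1)^2=b_Y$. Thus the cases $k=1,2$ of (9) are (2) and (3).

**Normal approximation.** The functions $h_Z+r_n$ vanish at $0$ and are bounded on $|s|\le\delta$, uniformly in $n$. By the Schwarz lemma, $|h_Z(s)+r_n(s)|\le M|s|$ for some $M$ independent of $n$.

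Let $T=\delta\sqrt\lambda$. For real $t$ with $|t|\le T$, put $s=it/\sqrt\lambda$. By (7), the characteristic function of $(Z-\lambda)/\sqrt\lambda$ is $\varphi(t)=e^{-t^2/2+\eta}$, where
$$\eta=\lambda\bigl(e^s-1-s-s^2/2\bigr)+h_Z(s)+r_n(s).$$
Since $s$ is purely imaginary, Taylor's formula gives
$$|\eta|\le\frac{|t|^3/6+M|t|}{\sqrt\lambda}\le\frac{t^2}{6}+M .$$
Using $|e^\eta-1|\le|\eta|e^{|\eta|}$, we obtain, for $0<|t|\le T$,
$$\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\le\frac{e^M}{\sqrt\lambda}\left(\frac{t^2}{6}+M\right)e^{-t^2/3}.$$
Both terms on the right of (E) are therefore $O(\lambda^{-1/2})$. Since $\Phi$ is continuous, the same bound holds for the left limits of the distribution function. This proves (1) and completes the proof. ∎

## References

1. L. Devroye and R. Neininger, Distances and finger search in random binary search trees, *SIAM J. Comput.* **33** (2004), 647–658.
2. A. Drewitz, M. Heydenreich and C. Mailler, Voronoi cells in random split trees, arXiv:2103.09784 (2021).
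3. H.-K. Hwang, On convergence rates in the central limit theorems for combinatorial structures, *European J. Combin.* **19** (1998), 329–343.
4. W. C. Lynch, More combinatorial properties of certain trees, *Computer J.* **7** (1965), 299–302.
5. H. M. Mahmoud and R. Neininger, Distribution of distances in random binary search trees, *Ann. Appl. Probab.* **13** (2003), 253–276.
6. A. Panholzer, Distribution of the Steiner distance in generalized $M$-ary search trees, *Combin. Probab. Comput.* **13** (2004), 717–733.
7. A. Panholzer and H. Prodinger, Spanning tree size in random binary search trees, *Ann. Appl. Probab.* **14** (2004), 718–733; arXiv:math/0405292.
8. A. Panholzer and H. Prodinger, Analysis of some statistics for increasing tree families, *Discrete Math. Theor. Comput. Sci.* **6** (2004), 437–460.
9. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
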